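\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm E}
\newcommand{\I}{\mathbb I}

\title{Local Pinsker inequalities via level sets of the likelihood ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local Pinsker inequalities of Ley and Swan bound probability distances between two laws on the integers in terms of generalized Fisher information distances. We prove both inequalities, with the same constants, by cutting the level sets of the likelihood ratio into intervals. The proof uses no Stein operator, Stein class or Stein equation, and the boundary hypothesis at infinity is no longer needed. We also recover the Poisson applications, with smaller constants and without quoting Stein factors.
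\end{abstract}

\section{Introduction}

Consider two random variables $X\sim p$ and $Y\sim q$. Pinsker's inequality controls their \emph{total variation distance} by their \emph{relative entropy}:
\begin{equation}\label{eq:pinsker}
d_{\rm TV}(X,Y):=\sup_B|\mathrm P(Y\in B)-\mathrm P(X\in B)|
\le \sqrt{d_{\rm KL}(Y\|X)/2}.
\end{equation}
In a \emph{local} Pinsker inequality the entropy is replaced by a Fisher-type information, which compares $p$ and $q$ through their behaviour at neighbouring points. Such inequalities go back to \cite{Sh75} for a Gaussian target. Other continuous targets are treated in \cite{LS13a}.

For a Poisson target $X=Po(\lambda)$, the relevant functionals are the \emph{discrete Fisher information} of \cite{JM87,BJKM10} and the \emph{scaled Fisher information} of \cite{KHJ05}. Ley and Swan \cite{LS13} extended them to general discrete targets by setting
\begin{align}
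\mathcal J_{\rm gen}(X,Y)&=\E_q\big[r^-(Y)^2\big],
& r^-(x)&=\frac{q(x-1)}{q(x)}-\frac{p(x-1)}{p(x)},\label{eq:J}\\
\mathcal K_{\rm gen}(X,Y)&=\E_q\big[r_{\rm sca}(Y)^2\big],
& r_{\rm sca}(x)&=1-\frac{q(x+1)p(x)}{q(x)p(x+1)}.\label{eq:K}
\end{align}
Their main result \cite[Theorems 3.1 and 3.2]{LS13} concerns any distance of the form
\begin{equation}\label{eq:dH}
d_{\mathcal H}(X,Y)=\sup_{l\in\mathcal H}\big|\E_q[l(Y)]-\E_p[l(X)]\big|.
\end{equation}
Under a boundary hypothesis it gives, with explicit constants,
\begin{equation}\label{eq:main}
d_{\mathcal H}(X,Y)\le\kappa_{\mathcal H}^{p,-}\sqrt{\mathcal J_{\rm gen}(X,Y)}
\quad\text{and}\quad
d_{\mathcal H}(X,Y)\le\kappa_{\mathcal H}^{p,+}\sqrt{\mathcal K_{\rm gen}(X,Y)}.
\end{equation}

The proof in \cite{LS13} attaches a forward and a backward Stein operator, each with its class of test functions, to both $p$ and $q$. It solves the Stein equations for $p$, assumes that the solutions lie in the classes of $q$ (Assumption~A there), and subtracts the operators. The later treatments \cite{ERS19,ES19} develop this operator formalism further. Underneath it lies a summation by parts, and the classes serve to discard the boundary terms. In this note we prove \eqref{eq:main} by an argument which needs no operators and leaves no term at infinity to discard.

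\subsection{Sketch of the argument}

Let $u=q/p$ be the likelihood ratio, and let $F_l$ be the sequence of partial sums of $(l-\E_p[l(X)])p$. We show that
\begin{equation}\label{eq:sketch}
\big|\E_q[l(Y)]-\E_p[l(X)]\big|\le\sum_{x\in\Z}|F_l(x)|\,|u(x+1)-u(x)|.
\end{equation}
If $u$ is a multiple of the indicator of an interval, this only says that a sum over an interval is a difference of two partial sums. Every $u$ is a superposition of such indicators, by way of its level sets, and so \eqref{eq:sketch} holds in general.

The right side of \eqref{eq:sketch} has one term for each pair $\{x,x+1\}$. Factoring $q(x+1)$ out of that term exhibits the score $r^-$, and factoring out $q(x)$ exhibits $r_{\rm sca}$. The Cauchy--Schwarz inequality, used as in \cite{LS13}, then gives the two halves of \eqref{eq:main}.

Reduction to level sets is the classical co-area argument of isoperimetry; see \cite{Ch70,BH97}. Cheeger-type inequalities for a likelihood ratio, followed by Cauchy--Schwarz, are a known route to transportation-information inequalities \cite{GLWW09,CJ10,MWW15}. Inequality \eqref{eq:sketch} itself has close relatives. Under boundary assumptions it follows from \cite[Lemma 2.1]{LS13} or from the covariance identities of \cite{ERS19}. A continuous analogue for bounded $u$ is obtained from Hoeffding's identity in \cite[Section 2]{SW17}. Our contribution is the observation that level sets give \eqref{eq:sketch} directly, with no growth condition on $u$, and that this replaces all of the Stein machinery behind \eqref{eq:main}.

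\subsection{Outline of the paper}

Section~\ref{sec:level} proves \eqref{eq:sketch}, and Sections~\ref{sec:back} and~\ref{sec:forw} deduce \eqref{eq:main}. This completes the proof of the main result in the setting of \cite{LS13}. Section~\ref{sec:tv} gives the applications to total variation and to the Poisson law. The Appendix contains the Poisson estimate, a comparison of hypotheses for general supports, and a short proof of the Stein characterization of \cite{LS13}.

\section{Level sets for discrete distributions}\label{sec:level}

Write $\mathcal G$ for the set of probability mass functions on $\Z$ whose support is an interval of integers, bounded or not. Take $p,q\in\mathcal G$ with supports
\[
S_q=[a',b']\subseteq S_p=[a,b].
\]
The setting fixed in \cite[Section 2]{LS13} is $a=a'=0$. As in that paper, a quotient with zero denominator is $0$, and $\E_q$ is a sum over $S_q$. We also set $0\cdot\infty=0$. Test functions $l:\Z\to\R$ are always taken summable under $p$ and under $q$, so that \eqref{eq:dH} makes sense. Put
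\[
u=\frac qp,\qquad m=\big(l-\E_p[l(X)]\big)p,\qquad F_l(x)=\sum_{k\le x}m(k).
\]

The sequence $m$ is absolutely summable with sum $0$, so $F_l(\pm\infty)=0$. The sum of $m$ over an interval $[i,j]$ is $F_l(j)-F_l(i-1)$, where an infinite endpoint contributes nothing. Splitting a set $A\subseteq\Z$ into its maximal intervals therefore gives
\begin{equation}\label{eq:sets}
\Big|\sum_{x\in A}m(x)\Big|\le\sum_{x\in\Z}|F_l(x)|\,\big|\I_A(x+1)-\I_A(x)\big|.
\end{equation}
Now take $A=\{x:u(x)>t\}$ and integrate over $t>0$. On the right, $|\I_A(x+1)-\I_A(x)|$ equals $1$ for $t$ between $u(x)$ and $u(x+1)$ and $0$ otherwise, so its integral is $|u(x+1)-u(x)|$. On the left we have $\sum_x|m(x)|u(x)<\infty$, because $l$ is $q$-summable, and Fubini's theorem gives
\[
\int_0^\infty\sum_{x:\,u(x)>t}m(x)\,dt=\sum_{x\in\Z}m(x)u(x)=\E_q[l(Y)]-\E_p[l(X)].
\]
This establishes the only lemma needed for \eqref{eq:main}.

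\begin{lemma}\label{lem:key}
For $p,q\in\mathcal G$ with $S_q\subseteq S_p$, and every $l$ summable under $p$ and $q$,
\begin{equation}\label{eq:key}
\big|\E_q[l(Y)]-\E_p[l(X)]\big|\le\sum_{x\in\Z}|F_l(x)|\,|u(x+1)-u(x)|.
\end{equation}
\end{lemma}

\section{Local Pinsker inequalities}\label{sec:pinsker}

Set $f_l=F_l/p$. Since $F_l(x)=0$ for $x<a$ and for $x\ge b$, we have $F_l=f_l\,p$ on all of $\Z$. Define
\begin{equation}\label{eq:kappa}
\kappa_{\mathcal H}^{p,-}=\sup_{l\in\mathcal H}\sqrt{\E_q\big[f_l(Y-1)^2\big]},
\qquad
\kappa_{\mathcal H}^{p,+}=\sup_{l\in\mathcal H}\sqrt{\E_q\big[f_l(Y)^2\big]}.
\end{equation}
These are exactly the constants of \cite{LS13}. Indeed, the functions used there are $f_l^{p,-}=f_l$ and $f_l^{p,+}(x)=F_l(x-1)/p(x)$, and the latter enters the constant only through $f_l^{p,+}(x+1)p(x+1)/p(x)=f_l(x)$.

\subsection{The backward Fisher information inequality}\label{sec:back}

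Index the sum in \eqref{eq:key} by $y=x+1$. For $y\in S_q$,
\[
F_l(y-1)\big(u(y-1)-u(y)\big)=q(y)\,f_l(y-1)\,r^-(y).
\]
For $y\notin S_q$, both $u(y-1)$ and $u(y)$ vanish unless $y=b'+1$. Thus, if $b'=\infty$ or $F_l(b')=0$, Lemma~\ref{lem:key} reads
\[
\big|\E_q[l(Y)]-\E_p[l(X)]\big|\le\E_q\big[\,|f_l(Y-1)\,r^-(Y)|\,\big].
\]
Cauchy--Schwarz and a supremum over $l$ finish the proof of the first inequality.

\begin{theorem}\label{thm:back}
Let $p,q\in\mathcal G$ with $S_q=[a',b']\subseteq S_p$, and let $\mathcal H$ be a class of functions summable under $p$ and $q$. If $b'$ is finite, assume that $F_l(b')=0$ for all $l\in\mathcal H$. Then
\[
d_{\mathcal H}(X,Y)\le\kappa_{\mathcal H}^{p,-}\sqrt{\mathcal J_{\rm gen}(X,Y)}.
\]
\end{theorem}

This contains \cite[Theorem 3.1]{LS13}, whose hypothesis requires the backward differences of $f_lq$ to sum to $0$ over $S_q=[0,b']$. For finite $b'$ that sum is $f_l(b')q(b')$, so the two conditions coincide. For $b'=\infty$ we assume nothing.

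The condition at a finite $b'$ holds automatically if $b'=b$, and it cannot be dropped in general. If $q$ is the law of $X$ given $X\le b'$, then $r^-$ vanishes on $S_q$, whereas $\E_q[l(Y)]-\E_p[l(X)]=F_l(b')/\mathrm P(X\le b')$.

\subsection{The forward Fisher information inequality}\label{sec:forw}

This time keep the index $x$ in \eqref{eq:key}. For $x\in S_q$,
\[
F_l(x)\big(u(x)-u(x+1)\big)=q(x)\,f_l(x)\,r_{\rm sca}(x).
\]
For $x\notin S_q$, both $u(x)$ and $u(x+1)$ vanish unless $x=a'-1$. Thus, if $a'=-\infty$ or $F_l(a'-1)=0$, Lemma~\ref{lem:key} reads
\[
\big|\E_q[l(Y)]-\E_p[l(X)]\big|\le\E_q\big[\,|f_l(Y)\,r_{\rm sca}(Y)|\,\big],
\]
and Cauchy--Schwarz gives the second inequality.

\begin{theorem}\label{thm:forw}
Let $p,q\in\mathcal G$ with $S_q=[a',b']\subseteq S_p$, and let $\mathcal H$ be a class of functions summable under $p$ and $q$. If $a'$ is finite, assume that $F_l(a'-1)=0$ for all $l\in\mathcal H$. Then
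\[
d_{\mathcal H}(X,Y)\le\kappa_{\mathcal H}^{p,+}\sqrt{\mathcal K_{\rm gen}(X,Y)}.
\]
\end{theorem}

The condition holds automatically if $a'=a$. In the setting of \cite{LS13} we have therefore proved \cite[Theorem 3.2]{LS13} with no boundary hypothesis at all. Appendix~\ref{app:hyp} shows that Theorems~\ref{thm:back} and~\ref{thm:forw} still contain those of \cite{LS13} when the latter are read without the normalization $a=a'=0$.

\subsection{Total variation inequalities}\label{sec:tv}

For total variation, the constants \eqref{eq:kappa} can be bounded in terms of the target alone by a standard computation (compare \cite{ERS19,ES19}). Write
\[
G(x)=\mathrm P(X\le x),\qquad C_p=\sup_{x\in S_p}\frac{G(x)(1-G(x))}{p(x)}.
\]
If $l=\I_B$, then
\[
F_l(x)=(1-G(x))\,\mathrm P(X\in B,\,X\le x)-G(x)\,\mathrm P(X\in B,\,X>x)
\]
is a difference of two numbers between $0$ and $G(x)(1-G(x))$. Hence $|f_l|\le C_p$, and the two theorems yield the following.

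\begin{corollary}\label{cor:tv}
Let $p,q\in\mathcal G$ with $S_q=[a',b']\subseteq S_p=[a,b]$. Then
\begin{align*}
d_{\rm TV}(X,Y)&\le C_p\sqrt{\mathcal J_{\rm gen}(X,Y)}\qquad\text{if }b'=b,\\
d_{\rm TV}(X,Y)&\le C_p\sqrt{\mathcal K_{\rm gen}(X,Y)}\qquad\text{if }a'=a.
\end{align*}
\end{corollary}

For the Poisson law, \cite{LS13} quotes a Stein factor from \cite{E05}. We use instead the following estimate, proved in Appendix~\ref{app:poisson}.

\begin{lemma}\label{lem:poisson}
If $p$ is the Poisson density with mean $\lambda>0$, then $C_p\le\min\{\lambda,\sqrt{\lambda/2}\}$.
\end{lemma}

The discrete and scaled Fisher informations for this target are $\mathcal J=\lambda^2\mathcal J_{\rm gen}$ and $\mathcal K=\lambda\mathcal K_{\rm gen}$. Corollary~\ref{cor:tv} thus gives
\begin{align}
d_{\rm TV}(Po(\lambda),Y)&\le\min\Big\{1,\frac1{\sqrt{2\lambda}}\Big\}\sqrt{\mathcal J(Po(\lambda),Y)}
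&&\text{if }S_q=\N,\label{eq:poJ}\\
d_{\rm TV}(Po(\lambda),Y)&\le\min\Big\{\sqrt\lambda,\frac1{\sqrt2}\Big\}\sqrt{\mathcal K(Po(\lambda),Y)}
&&\text{if }S_q=[0,b'],\ b'\le\infty.\label{eq:poK}
\end{align}
The corresponding bounds in \cite{LS13} have $\sqrt{2/e}\approx0.858$ in place of $1/\sqrt2\approx0.707$. (We read the factor printed there as $1-\sqrt{2/(e\lambda)}$, which is negative for small $\lambda$, as the minimum of $1$ and $\sqrt{2/(e\lambda)}$.) The example $\lambda=1$, $Y\equiv0$ shows that $1/\sqrt2$ in \eqref{eq:poK} cannot be replaced by anything below $1-1/e\approx0.632$.

We claim no novelty for the value $1/\sqrt2$. For $Y$ with mean $\lambda$, the bound $d_{\rm TV}\le\sqrt{\mathcal K/2}$ also follows from \eqref{eq:pinsker} and the inequality $d_{\rm KL}\le\mathcal K$ of \cite[Proposition 2]{KHJ05}, which rests on a logarithmic Sobolev inequality. A Poisson Stein factor with leading constant $1/\sqrt2$ was recently obtained through Mills ratios by Eichelsbacher \cite[Section 4]{Ei26}.

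\appendix

\section{Details from Section \ref{sec:pinsker}}

\subsection{Proof of Lemma \ref{lem:poisson}}\label{app:poisson}

Let $X'$ be an independent copy of $X$. By the relation $kp(k)=\lambda p(k-1)$, and then by symmetry on the event $\{X\le x,\,X'\le x\}$,
\[
\lambda p(x)=\E\big[(X'-X)\I_{\{X\le x\}}\big]
=\E\big[(X'-X)\I_{\{X\le x<X'\}}\big]\ge G(x)(1-G(x)).
\]
Hence $C_p\le\lambda$.

For the other bound, put $\gamma=\sqrt{\lambda/2}$ and $H=\gamma p-G(1-G)$. We must show that $H\ge0$. Suppose not. Since $H(-1)=H(\infty)=0$, the function $H$ attains a negative minimum at some $x\ge0$. Set
\[
s=1-2G(x),\qquad \rho=\frac{x+1}{\lambda}=\frac{p(x)}{p(x+1)}.
\]
The inequality $H(x)<0$ says that
\begin{equation}\label{eq:neg}
4\gamma p(x)<1-s^2.
\end{equation}
For every $y\ge0$ we have
\[
H(y)-H(y-1)=p(y)\big[\gamma(1-y/\lambda)-1+G(y)+G(y-1)\big].
\]
This is nonpositive at $y=x$ and nonnegative at $y=x+1$. As $\gamma/\lambda=1/(2\gamma)$, and $p(x)<1/(4\gamma)$ by \eqref{eq:neg}, we get
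\begin{equation}\label{eq:sandwich}
\gamma(1-\rho)+\frac1{4\gamma}
<\gamma(1-\rho)+\frac1{2\gamma}-p(x)
\le s\le\gamma(1-\rho)+p(x+1).
\end{equation}
Comparing the two ends gives $4\gamma p(x+1)>1$, that is, $4\gamma p(x)>\rho$. Then \eqref{eq:neg} gives $s^2<1-\rho$, and in particular $\rho<1$. But the arithmetic--geometric mean inequality, applied to the left end of \eqref{eq:sandwich}, now gives $s>\sqrt{1-\rho}$. This is a contradiction. \qed

\subsection{The boundary conditions for general supports}\label{app:hyp}

Write $\Delta^+h(x)=h(x+1)-h(x)$ and $\Delta^-h(x)=h(x)-h(x-1)$. In \cite{LS13}, the class $\mathcal F^{\pm}(q)$ consists of the functions $f$ with $\sum_{x\in S_q}\Delta^{\pm}(fq)(x)=0$, and the theorems assume that $f_l^{p,\pm}\in\mathcal F^{\pm}(q)$. We check that this implies our endpoint conditions for arbitrary intervals $S_q\subseteq S_p$.

In the forward case only a finite $a'$ needs attention. We have $f_l^{p,+}(x)q(x)=F_l(x-1)u(x)$. After telescoping, the hypothesis says that
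\[
\lim_{n\to\infty}F_l(n-1)u(n)=L,\qquad\text{where } L=F_l(a'-1)u(a').
\]
Suppose that $L\ne0$. Since $F_l(n-1)\to0$, we must have $u(n)\to\infty$. So there are arbitrarily large $n$ with $u(n)=\min_{k\ge n}u(k)$. Along these $n$,
\[
|F_l(n-1)|\,u(n)=\Big|\sum_{k\ge n}m(k)\Big|\,u(n)\le\sum_{k\ge n}|m(k)|u(k)\longrightarrow0,
\]
a contradiction. Hence $F_l(a'-1)=0$.

In the backward case, with $b'$ finite, the hypothesis says that $F_l(n)u(n)\to F_l(b')u(b')$ as $n\to-\infty$. Whenever $u(n)=\min_{k\le n}u(k)$ we have $|F_l(n)|u(n)\le\sum_{k\le n}|m(k)|u(k)$. The same reasoning then gives $F_l(b')=0$.

\subsection{The Stein characterization}

The characterization \cite[Theorem 2.1]{LS13} was not used above, but it too has a short proof in terms of $u$. Let $p,q\in\mathcal G$, with no relation between their supports. Fix a sign, and put $\mathcal T_p^{\pm}f=\Delta^{\pm}(fp)/p$. The statement is that $\E_q[\mathcal T_p^{\pm}f(Y)]=0$ for all $f\in\mathcal F^{\pm}(p)$ if and only if $u=q/p$ is constant on $S_p$. (Constancy means that either $\mathrm P(Y\in S_p)=0$ or the law of $Y$ given $Y\in S_p$ is $p$.)

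To prove it, note that
\[
\E_q\big[\mathcal T_p^{\pm}f(Y)\big]=\sum_{x\in S_p}u(x)\,\Delta^{\pm}(fp)(x).
\]
If $u$ is constant on $S_p$, this vanishes by the definition of $\mathcal F^{\pm}(p)$. Conversely, let $z,z+1\in S_p$. Take $f=\I_{\{z+1\}}/p$ in the forward case and $f=\I_{\{z\}}/p$ in the backward case. Then $\Delta^{\pm}(fp)=\I_{\{z\}}-\I_{\{z+1\}}$, so $f\in\mathcal F^{\pm}(p)$ and the sum equals $u(z)-u(z+1)$. Hence $u(z)=u(z+1)$. \qed

\begin{thebibliography}{99}

\bibitem{BJKM10}
A.~D. Barbour, O.~Johnson, I.~Kontoyiannis, and M.~Madiman.
Compound Poisson approximation via information functionals.
\emph{Electron. J. Probab.}, 15:1344--1368, 2010.

\bibitem{BH97}
S.~G. Bobkov and C.~Houdr\'e.
Isoperimetric constants for product probability measures.
\emph{Ann. Probab.}, 25(1):184--205, 1997.

\bibitem{CJ10}
D.~Chafa\"{\i} and A.~Joulin.
Intertwining and commutation relations for birth-death processes.
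arXiv:1011.2331, 2010.

\bibitem{Ch70}
J.~Cheeger.
A lower bound for the smallest eigenvalue of the Laplacian.
In \emph{Problems in Analysis}, pages 195--199. Princeton University Press, 1970.

\bibitem{Ei26}
P.~Eichelsbacher.
Stein solution factors via Mills ratios: affine birth rates and symmetric potential distributions.
arXiv:2609.25380, 2026.

\bibitem{E05}
T.~Erhardsson.
Stein's method for Poisson and compound Poisson approximation.
In \emph{An Introduction to Stein's Method}. Singapore University Press, 2005.

\bibitem{ERS19}
M.~Ernst, G.~Reinert, and Y.~Swan.
First order covariance inequalities via Stein's method.
arXiv:1906.08372, 2019.

\bibitem{ES19}
M.~Ernst and Y.~Swan.
Distances between distributions via Stein's method.
arXiv:1909.11518, 2019.

\bibitem{GLWW09}
A.~Guillin, C.~L\'eonard, F.-Y. Wang, and L.~Wu.
Transportation-information inequalities for Markov processes (II): relations with other functional inequalities.
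arXiv:0902.2101, 2009.

\bibitem{JM87}
I.~Johnstone and B.~MacGibbon.
Une mesure d'information caract\'erisant la loi de Poisson.
In \emph{S\'eminaire de Probabilit\'es XXI}, pages 563--573. Springer, 1987.

\bibitem{KHJ05}
I.~Kontoyiannis, P.~Harremo\"es, and O.~Johnson.
Entropy and the law of small numbers.
\emph{IEEE Trans. Inform. Theory}, 51(2):466--472, 2005.

\bibitem{LS13}
C.~Ley and Y.~Swan.
Local Pinsker inequalities via Stein's discrete density approach.
arXiv:1211.3668, 2012.

\bibitem{LS13a}
C.~Ley and Y.~Swan.
Stein's density approach and information inequalities.
\emph{Electron. Commun. Probab.}, 18(7):1--14, 2013.

\bibitem{MWW15}
Y.~Ma, R.~Wang, and L.~Wu.
Log-Sobolev, isoperimetry and transport inequalities on graphs.
arXiv:1505.04552, 2015.

\bibitem{SW17}
A.~Saumard and J.~A. Wellner.
On the isoperimetric constant, covariance inequalities and $L_p$-Poincar\'e inequalities in dimension one.
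arXiv:1711.00668, 2017.

\bibitem{Sh75}
R.~Shimizu.
On Fisher's amount of information for location family.
In \emph{A Modern Course on Statistical Distributions in Scientific Work}, pages 305--312. Springer, 1975.

\end{thebibliography}

\end{document}
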